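\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Level-2 LDP without inducing]
{Level-2 large deviation principle for the\\ countable full shift without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Takahasi's level-2 Large Deviation Principle for
weighted periodic points of the one-sided full shift on countably many symbols.
It applies to every acceptable potential of finite pressure, so the hypotheses
on an induced system in the original theorem can be dropped. Exponential
tightness comes from a single exponential moment. The lower and upper bounds
both come from concatenating independent words. We need no Gibbs state, no
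approximation by ergodic measures, and neither the Shannon-McMillan-Breiman
theorem nor the variational principle.
\end{abstract}

\maketitle

\section{Introduction}

Continued fraction algorithms and other maps with infinitely many branches are
coded by shifts on a countable alphabet. The thermodynamic formalism of Bowen
and Ruelle \cite{Bow75,Rue78} has a well-developed counterpart for such shifts
\cite{MauUrb03,Sar99}. The subject of this paper is the large deviations of
their periodic orbits.

Let $\mathcal X$ be a metrizable space, and write $\mathcal M(\mathcal X)$ for
its Borel probability measures, with the weak* topology. A sequence
$\{\tilde\mu_n\}_{n=1}^\infty$ in $\mathcal M(\mathcal X)$ satisfies the
{\it Large Deviation Principle} (LDP) with a lower semicontinuous
{\it rate function} $I\colon\mathcal X\to[0,\infty]$ if
\begin{align}
\liminf_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal G)&\geq-\inf_{\mathcal G}I
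\quad\text{for all open }\mathcal G\subset\mathcal X,\label{LDPlow}\\
\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal C)&\leq-\inf_{\mathcal C}I
\quad\text{for all closed }\mathcal C\subset\mathcal X.\label{LDPup}
\end{align}
Here $\log0=-\infty$ and $\inf\emptyset=\infty$. The zeros of $I$ are its
{\it minimizers}, and $I$ is {\it good} if $\{I\leq\alpha\}$ is compact for all
$\alpha>0$. The sequence is {\it exponentially tight} if for each $L>0$ some
compact $\mathcal K\subset\mathcal X$ satisfies
\[\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal X\setminus\mathcal K)\leq-L.\]
The term {\it level-2} indicates that $\tilde\mu_n$ is a distribution of
empirical measures of orbits.

On a finite alphabet, level-2 LDPs for H\"older continuous potentials are due
to Takahashi, Orey and Pelikan, and Kifer \cite{Tak84,OrePel89,Kif90,Kif94}.
Takahasi \cite{Tak19} extended them to countable Markov shifts carrying a Gibbs
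state in the sense of Bowen. In \cite{Tak23} he treated the countable full
shift when no such state exists, as happens for maps with a neutral fixed
point. More recently, Iommi, Riquelme and Velozo \cite{IRV26} obtained level-2
upper bounds, on a compactification, for mixing countable Markov shifts and
potentials of summable variations. Iommi, Jordan and Velozo \cite{IJV26}
obtained level-1 results for suspension flows.

The proof in \cite{Tak23} has three parts. The longest is exponential
tightness, for which a Gibbs state is constructed for a first return map and
periodic orbits are sorted by their excursions from a compact set. The lower
bound uses the approximation by ergodic measures from \cite{Tak20}, followed by
the theorems of Birkhoff and Shannon-McMillan-Breiman. The upper bound uses the
variational principle on finite subsystems.

Our strategy is to stay on the original shift and to work with independent
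words. The weight of a periodic point is at most a product of summable
one-letter weights, and Chebyshev's inequality turns this into exponential
tightness. For the lower bound we draw words independently from a marginal of
an invariant measure and apply the law of large numbers. For the upper bound we
draw them independently in proportion to their weights, which produces an
explicit invariant measure of large free energy.

The devices we use are classical. Tightness from an exponential moment of a
function tending to infinity goes back to Donsker and Varadhan \cite{DV76}.
The lower bound is the change of measure from the proofs of Cram\'er's and
Sanov's theorems \cite{DemZei98}, applied to blocks. Independent blocks are
familiar from the Ruelle-Lanford method \cite{Lan73,CJPS19} and from the
approximation of stationary measures by ergodic ones \cite{FolOre88}. Our upper
bound follows Csisz\'ar's idea \cite{Csi84} of conditioning on a convex set.
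It is also close to \cite[Section~3.2]{Tak23}, with a product measure in place
of the variational principle.

\subsection{Statements of results}
Let $\mathbb N=\{1,2,\ldots\}$, let $X=\mathbb N^{\mathbb N}$ carry the product
of the discrete topologies, and let $\sigma\colon X\to X$ be the left shift.
For a word $w\in\mathbb N^n$, $n\geq1$, the {\it cylinder} $[w]$ of length $n$
consists of the sequences that begin with $w$. For a potential
$\phi\colon X\to\mathbb R$ put
\[\var_n\phi=\sup_{w\in\mathbb N^n}\sup_{x,y\in[w]}(\phi(x)-\phi(y))
\quad\text{and}\quad S_n\phi=\sum_{j=0}^{n-1}\phi\circ\sigma^j.\]
The potential is {\it acceptable} if $\var_1\phi<\infty$ and $\var_n\phi\to0$.
The second condition is uniform continuity for the metric
$\exp(-\inf\{n\colon x_n\neq y_n\})$. The {\it pressure} is
\begin{equation}\label{pressure}
P(\phi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\mathbb N^n}\sup_{[w]}\exp S_n\phi,
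\end{equation}
where the limit exists by subadditivity.

Suppose $\phi$ is acceptable and $P(\phi)<\infty$. Put
$E_n=\{x\in X\colon\sigma^nx=x\}$ and
$V_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{\sigma^jx}$, and define probability
measures on $\mathcal M(X)$ by
\[\tilde\mu_n=\frac1{Z_n}\sum_{x\in E_n}\exp(S_n\phi(x))\,\delta_{V_n(x)},
\qquad Z_n=\sum_{x\in E_n}\exp S_n\phi(x).\]
Lemma~\ref{weights} will show that $Z_n$ and $\sup\phi$ are finite. Let
$\mathcal M(X,\sigma)$ be the set of $\sigma$-invariant measures in
$\mathcal M(X)$, and let $\mathcal M_\phi(X,\sigma)$ be the set of those with
$\int\phi\,{\rm d}\mu>-\infty$. Writing $h(\mu)$ for the Kolmogorov-Sinai
entropy, set
\[F_\phi(\mu)=\begin{cases}
h(\mu)+\int\phi\,{\rm d}\mu-P(\phi)&\text{if }\mu\in\mathcal M_\phi(X,\sigma),\\
-\infty&\text{for all other }\mu\in\mathcal M(X),\end{cases}\]
and
\begin{equation}\label{rate}
I_\phi(\mu)=-\inf_{\mathcal G\ni\mu}\sup_{\mathcal G}F_\phi,
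\end{equation}
where $\mathcal G$ ranges over the open neighborhoods of $\mu$ in
$\mathcal M(X)$.

\begin{theorema}[the level-2 LDP]
For every acceptable $\phi\colon X\to\mathbb R$ with $P(\phi)<\infty$, the
sequence $\{\tilde\mu_n\}_{n=1}^\infty$ is exponentially tight and satisfies
the LDP with the good rate function $I_\phi$.
\end{theorema}

Takahasi \cite[Theorem~A]{Tak23} reaches the same conclusion, with the same
rate function, under the following additional hypothesis.
\begin{itemize}
\item[(H)] For some $p^*\geq2$, the first return map to $\{x_1\geq p^*\}$, with
return time $R$, has locally H\"older continuous induced potentials
$\Phi_\gamma=S_R\phi-\gamma R$ $(\gamma\in\mathbb R)$, and one of them has
pressure zero.
\end{itemize}
Hypothesis (H) can then be removed from \cite[Theorem~B]{Tak23} as well.

\begin{theoremb}[level-2 weighted equidistribution]
In the setting of Theorem~A, suppose $I_\phi$ has exactly one minimizer
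$\mu_{\min}$. Then
$\int\tilde\varphi\,{\rm d}\tilde\mu_n\to\tilde\varphi(\mu_{\min})$ for every
bounded continuous $\tilde\varphi\colon\mathcal M(X)\to\mathbb R$.
\end{theoremb}

\subsection{Applications}
The main example in \cite{Tak23} is the R\'enyi map
$T(\xi)=1/(1-\xi)\bmod1$ on $[0,1)$. Its inverse branches
$\eta\mapsto1-1/(p+\eta)$, $p\in\mathbb N$, send an interval of length $t$ to
one of length at most $t/(1+t)$. So the associated coding map
$\pi\colon X\to[0,1)$ sends each cylinder of length $n$ to a set of diameter at
most $1/(n+1)$. The geometric potential
\[\phi(x)=-\log|T'(\pi(x))|=-2\log\bigl(x_1+\pi(\sigma x)\bigr)\]
therefore satisfies $\var_n\phi\leq2/n$ and $e^{\phi(x)}\leq x_1^{-2}$. Hence
Theorem~A applies to $\beta\phi$ for every $\beta>1/2$, and no analysis near
the neutral fixed point is needed.

Theorem~A also covers potentials that fail (H), such as
\[\phi(x)=-x_1+\sum_{k=1}^\infty(-1)^{x_k}k^{-2}.\]
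This is acceptable and has finite pressure. Given $p^*$, start from the
constant sequence $p^*p^*\cdots$ and replace its $k$th letter, $k\geq2$, by
$p^*+1$. All return times of both points equal $1$, so their distance in the
induced shift is $e^{-k}$, while the values of $\Phi_\gamma$ differ by
$2k^{-2}$. Thus no $\Phi_\gamma$ is locally H\"older continuous.

\subsection{Structure of the paper}
Section~\ref{sec-tight} assigns weights to words and proves exponential
tightness. Section~\ref{sec-proofs} proves the lower and upper bounds, deduces
the theorems, and ends with two remarks. Besides the strong law of large
numbers and the portmanteau theorem, we quote two textbook results.
\begin{itemize}
\item {\it Prohorov's theorem} \cite[Theorem~5.1]{Bil99}: a tight subset of
$\mathcal M(X)$ has compact closure.
\item {\it The Kolmogorov-Sinai theorem} (see \cite[Chapter~4]{Dow11}): put
$H_k(\mu)=-\sum_{w\in\mathbb N^k}\mu[w]\log\mu[w]$. If
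$\mu\in\mathcal M(X,\sigma)$ and $H_1(\mu)<\infty$, then
\begin{equation}\label{KS}
h(\mu)=\lim_{k\to\infty}\frac{H_k(\mu)}k=\inf_{k\geq1}\frac{H_k(\mu)}k.
\end{equation}
\end{itemize}
Since $H_k\geq H_1$, the inequality $H_k(\mu)\geq kh(\mu)$ holds for all
$\mu\in\mathcal M(X,\sigma)$, including those with $H_1(\mu)=\infty$.

\section{Exponential tightness}\label{sec-tight}
From now on $\phi$ is acceptable and $P(\phi)<\infty$. In
Section~\ref{sec-weights} we show that the weights of single letters are
summable, and in Section~\ref{sec-verify} we deduce exponential tightness.

\subsection{Weights of words}\label{sec-weights}
The map $w\mapsto\overline w=www\cdots$ is a bijection from $\mathbb N^n$ onto
$E_n$. For $w\in\mathbb N^n$ put
\[V(w)=V_n(\overline w)\in\mathcal M(X,\sigma)\quad\text{and}\quad
a(w)=\inf_{[w]}\exp S_n\phi.\]
For a Borel set $\mathcal A\subset\mathcal M(X)$ put
\[Z_n(\mathcal A)=\sum_{w\in\mathbb N^n,\ V(w)\in\mathcal A}\exp S_n\phi(\overline w),\]
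so that $\tilde\mu_n(\mathcal A)=Z_n(\mathcal A)/Z_n$. Finally, let
$D_n=\var_n(S_n\phi)$. We have $D_n\leq\sum_{j=1}^n\var_j\phi$, so $D_n$ is
finite and $D_n=o(n)$. Directly from the definitions,
\begin{equation}\label{distortion}
0<a(w)\leq\exp S_n\phi(x)\leq e^{D_n}a(w)\quad\text{for }w\in\mathbb N^n,\ x\in[w],
\end{equation}
and
\begin{equation}\label{super}
a(uv)\geq a(u)a(v)\quad\text{for all words }u,v.
\end{equation}

\begin{lemma}\label{weights}
The quantities $\sum_{p\in\mathbb N}a(p)$, $\sup\phi$, $Z_n$ and $P(\phi)$ are
finite, and $\frac1n\log Z_n\to P(\phi)$.
\end{lemma}
\begin{proof}
Let $Z_n^*$ be the sum in \eqref{pressure}. By \eqref{super} we have
$(\sum_pa(p))^n\leq Z_n^*$, and so $0<\sum_pa(p)\leq e^{P(\phi)}<\infty$. By
\eqref{distortion} we have $e^{\phi(x)}\leq e^{D_1}a(x_1)$. Hence
$\sup\phi<\infty$ and $Z_n\leq(e^{D_1}\sum_pa(p))^n<\infty$. The limit follows
from $e^{-D_n}Z_n^*\leq Z_n\leq Z_n^*$.
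\end{proof}

\subsection{Verifying exponential tightness}\label{sec-verify}

\begin{prop}\label{tight}
The sequence $\{\tilde\mu_n\}_{n=1}^\infty$ is exponentially tight.
\end{prop}
\begin{proof}
Since $\sum_pa(p)<\infty$, there is $g\colon\mathbb N\to[0,\infty)$ with
$g(p)\to\infty$ and
\[B:=e^{D_1}\sum_{p\in\mathbb N}a(p)e^{g(p)}<\infty.\]
For example, take $N_1<N_2<\cdots$ with $\sum_{p\geq N_j}a(p)\leq e^{-2j}$, and
let $g(p)=\#\{j\colon N_j\leq p\}$.

For $L>0$ let $\mathcal K_L$ be the closure in $\mathcal M(X)$ of
\begin{equation}\label{moment}
\left\{\mu\in\mathcal M(X,\sigma)\colon\int g(x_1)\,{\rm d}\mu(x)\leq L\right\}.
\end{equation}
Given $\varepsilon>0$, choose $M_i\in\mathbb N$ with
$g(p)\geq2^iL/\varepsilon$ for all $p>M_i$. By invariance and Chebyshev's
inequality, each $\mu$ in \eqref{moment} satisfies
$\mu\{x_i>M_i\}\leq2^{-i}\varepsilon$ for all $i\geq1$. It therefore gives mass
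at least $1-\varepsilon$ to the compact set
$\prod_{i=1}^\infty\{1,\ldots,M_i\}$. By Prohorov's theorem, $\mathcal K_L$ is
compact.

If $w=p_1\cdots p_n$ and the invariant measure $V(w)$ is not in $\mathcal K_L$,
then $g(p_1)+\cdots+g(p_n)>Ln$. Consequently
\[Z_n(\mathcal M(X)\setminus\mathcal K_L)\leq
e^{-Ln}\sum_{p_1\cdots p_n\in\mathbb N^n}\prod_{i=1}^ne^{D_1}a(p_i)e^{g(p_i)}
=e^{-Ln}B^n.\]
Lemma~\ref{weights} now gives
\[\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal M(X)\setminus\mathcal K_L)
\leq-L+\log B-P(\phi),\]
and $B$ does not depend on $L$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}
Section~\ref{sec-average} compares a measure with its distribution on words.
This comparison is used in one direction for the lower bound
(Section~\ref{sec-low}) and in the other for the upper bound
(Section~\ref{sec-up}). The theorems are deduced in Sections~\ref{sec-A} and
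\ref{sec-B}.

\subsection{Averages over words}\label{sec-average}
List the cylinders as $C_1,C_2,\ldots$, in non-decreasing order of the sum of
their letters. Each word then comes after its proper prefixes, so $C_\ell$ has
length at most $\ell$. For a finite signed measure $\nu$ on $X$ put
\[\|\nu\|=\sum_{\ell=1}^\infty2^{-\ell}|\nu(C_\ell)|.\]
The distance $\|\mu-\nu\|$ on $\mathcal M(X)$ is at most $1$, and it induces
the weak* topology. Indeed, it is weak* continuous because cylinders are open
and closed. Conversely, every open set is a countable disjoint union of
cylinders, so convergence on cylinders implies weak* convergence by Fatou's
lemma and the portmanteau theorem. We write $\mathcal B(\mu,\varepsilon)$ for
the open ball in $\mathcal M(X)$ with center $\mu$ and radius $\varepsilon$.
It is convex.

Let $w\in\mathbb N^n$ and $x\in[w]$. The indicator of $C_\ell$ takes the same
value at $\sigma^jx$ and $\sigma^j\overline w$ whenever $j+\ell\leq n$, hence
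for all but at most $\ell-1$ indices $j\in\{0,\ldots,n-1\}$. Therefore
\begin{equation}\label{close}
\|V_n(x)-V(w)\|\leq\frac1n\sum_{\ell=1}^\infty2^{-\ell}(\ell-1)=\frac1n.
\end{equation}

\begin{lemma}\label{average}
Let $\nu\in\mathcal M(X)$, $n\geq1$ and
$\mu=\frac1n\sum_{j=0}^{n-1}\nu\circ\sigma^{-j}$. Then
\begin{itemize}
\item[(a)] $\bigl\|\mu-\sum_{w\in\mathbb N^n}\nu[w]V(w)\bigr\|\leq1/n$;
\item[(b)] $n\int\phi\,{\rm d}\mu-D_n\leq\sum_{w\in\mathbb N^n}\nu[w]\log a(w)
\leq n\int\phi\,{\rm d}\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\mu=\int V_n(x)\,{\rm d}\nu(x)$ and
$n\int\phi\,{\rm d}\mu=\int S_n\phi\,{\rm d}\nu\in[-\infty,\infty)$. Split
these integrals over the cylinders of length $n$, and apply \eqref{close} and
\eqref{distortion} respectively.
\end{proof}

\subsection{Lower bound for open sets}\label{sec-low}

\begin{prop}\label{low}
For every open set $\mathcal G\subset\mathcal M(X)$,
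\[\liminf_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal G)\geq\sup_{\mathcal G}F_\phi.\]
\end{prop}
\begin{proof}
Let $\mu\in\mathcal G\cap\mathcal M_\phi(X,\sigma)$, and let
$c<h(\mu)+\int\phi\,{\rm d}\mu$ be a real number. By Lemma~\ref{weights} it is
enough to prove $\liminf_n\frac1n\log Z_n(\mathcal G)\geq c$. Fix $k$ so large
that
\[\mathcal B(\mu,3/k)\subset\mathcal G\quad\text{and}\quad
c<h(\mu)+\int\phi\,{\rm d}\mu-\frac{D_k}k.\]
Let $w_1,w_2,\ldots$ be independent random words in $\mathbb N^k$ with law
$q(w)=\mu[w]$. For $n\geq k$ write $n=mk+r$ with $0\leq r<k$, and pad with $r$
copies of the letter $1$ to form
\[u_n=w_1\cdots w_m1^r\in\mathbb N^n.\]
We claim that almost surely, for all large $n$,
\begin{equation}\label{typical}
V(u_n)\in\mathcal G\quad\text{and}\quad
\prod_{i=1}^ma(w_i)\geq e^{cmk}\prod_{i=1}^mq(w_i).
\end{equation}

For the first assertion, cut the orbit of $\overline{u_n}$ into $m$ pieces of
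length $k$ and a remainder of length $r$. The $i$th piece starts in $[w_i]$, so
\eqref{close} gives
\[\Bigl\|V(u_n)-\frac1m\sum_{i=1}^mV(w_i)\Bigr\|\leq\frac1k+\frac rn.\]
By the strong law of large numbers, applied to each cylinder,
$\frac1m\sum_{i=1}^mV(w_i)$ converges almost surely to $\sum_wq(w)V(w)$. This
limit is within $1/k$ of $\mu$, by Lemma~\ref{average}(a) with $\nu=\mu$. Thus
$\limsup_n\|V(u_n)-\mu\|\leq2/k$ almost surely, which proves the assertion.

For the second, consider the independent identically distributed variables
$Y_i=\log(a(w_i)/q(w_i))$. We have $Y_i\geq\log a(w_i)$, and $\log a(w_i)$ is
integrable by Lemma~\ref{average}(b) and $\sup\phi<\infty$. So $Y_i$ has a mean
in $(-\infty,\infty]$, namely
\[H_k(\mu)+\sum_{w\in\mathbb N^k}q(w)\log a(w)
\geq kh(\mu)+k\int\phi\,{\rm d}\mu-D_k>ck.\]
By the strong law again, almost surely $Y_1+\cdots+Y_m\geq cmk$ for all large
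$m$. This proves the claim.

Let $T_n$ be the set of tuples $(w_1,\ldots,w_m)$ satisfying \eqref{typical}.
By the claim, $T_n$ has probability at least $1/2$ for all large $n$. Distinct
tuples give distinct words $u_n$, so \eqref{distortion} and \eqref{super} yield
\[Z_n(\mathcal G)\geq\sum_{T_n}a(1)^r\prod_{i=1}^ma(w_i)
\geq a(1)^re^{cmk}\sum_{T_n}\prod_{i=1}^mq(w_i)\geq\frac12a(1)^re^{c(n-r)}.\]
As $r<k$ stays bounded, the proposition follows.
\end{proof}

\subsection{Upper bound for balls}\label{sec-up}

\begin{prop}\label{up}
For every $\mu_0\in\mathcal M(X)$ and $\varepsilon>0$,
\[\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal B(\mu_0,\varepsilon))
\leq\sup_{\mathcal B(\mu_0,2\varepsilon)}F_\phi.\]
\end{prop}
\begin{proof}
Let $n\geq1/\varepsilon$, and let $W$ be a non-empty finite set of words
$w\in\mathbb N^n$ with $V(w)\in\mathcal B(\mu_0,\varepsilon)$. Put
\[A=\sum_{w\in W}a(w)\quad\text{and}\quad q(w)=\frac{a(w)}A\quad(w\in W).\]
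Let $\nu\in\mathcal M(X)$ be the law of the concatenation $w_1w_2\cdots$ of
independent words with law $q$. It is $\sigma^n$-invariant, so
$\mu=\frac1n\sum_{j=0}^{n-1}\nu\circ\sigma^{-j}$ is $\sigma$-invariant. By
Lemma~\ref{average} and the convexity of balls,
\[\mu\in\mathcal B(\mu_0,2\varepsilon)\quad\text{and}\quad
n\int\phi\,{\rm d}\mu\geq\sum_{w\in W}q(w)\log a(w)>-\infty.\]

Write $H(q)=-\sum_{w\in W}q(w)\log q(w)$. For $0\leq j<n$, the letters of
$w_1w_2\cdots$ in positions $j+1,\ldots,j+mn$ determine the independent words
$w_2,\ldots,w_m$. Hence $H_{mn}(\nu\circ\sigma^{-j})\geq(m-1)H(q)$. By
concavity of $H_{mn}$, the same bound holds for $H_{mn}(\mu)$. Only finitely
many letters occur, so \eqref{KS} applies and gives $nh(\mu)\geq H(q)$. Adding
the two estimates,
\[n\bigl(F_\phi(\mu)+P(\phi)\bigr)\geq\sum_{w\in W}q(w)\log\frac{a(w)}{q(w)}=\log A.\]
Take the supremum over $W$ and use \eqref{distortion} to obtain
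\[\frac1n\log Z_n(\mathcal B(\mu_0,\varepsilon))
\leq\sup_{\mathcal B(\mu_0,2\varepsilon)}F_\phi+P(\phi)+\frac{D_n}n.\]
If no such $W$ exists, this inequality is trivial. We conclude by
Lemma~\ref{weights} and $D_n=o(n)$.
\end{proof}

\subsection{Proof of Theorem~A}\label{sec-A}
Exponential tightness is Proposition~\ref{tight}. What remains is the standard
passage from local to global bounds (cf.\ \cite[Lemma~1.2.18]{DemZei98}).

By \eqref{rate}, $I_\phi$ is lower semicontinuous and
$\inf_{\mathcal G}I_\phi=-\sup_{\mathcal G}F_\phi$ for every open $\mathcal G$.
So Proposition~\ref{low} is the lower bound \eqref{LDPlow}. Taking
$\mathcal G=\mathcal M(X)$ there shows that $I_\phi\geq0$.

Let $\mathcal C$ be closed, and let $c<\inf_{\mathcal C}I_\phi$ be a real
number. Choose a compact set $\mathcal K$ with
\begin{equation}\label{outside}
\limsup_{n\to\infty}\frac1n\log\tilde\mu_n(\mathcal M(X)\setminus\mathcal K)<-c.
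\end{equation}
By \eqref{rate}, for each $\mu\in\mathcal C$ there is $\varepsilon_\mu>0$ such
that $F_\phi\leq-c$ on $\mathcal B(\mu,2\varepsilon_\mu)$. Finitely many of the
balls $\mathcal B(\mu,\varepsilon_\mu)$ cover the compact set
$\mathcal C\cap\mathcal K$. Proposition~\ref{up} for these balls, together with
\eqref{outside}, gives $\limsup_n\frac1n\log\tilde\mu_n(\mathcal C)\leq-c$.
Letting $c$ increase to $\inf_{\mathcal C}I_\phi$ proves \eqref{LDPup}.

Finally, let $c>0$ and choose a compact $\mathcal K$ satisfying
\eqref{outside}. The lower bound for the open set
$\mathcal M(X)\setminus\mathcal K$ shows that $I_\phi>c$ outside $\mathcal K$.
Thus $\{I_\phi\leq c\}$ is a closed subset of $\mathcal K$, and $I_\phi$ is
good.\qed

\subsection{Proof of Theorem~B}\label{sec-B}
For $\varepsilon>0$, the closed set
\[\mathcal C=\{\mu\in\mathcal M(X)\colon
|\tilde\varphi(\mu)-\tilde\varphi(\mu_{\min})|\geq\varepsilon\}\]
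contains no minimizer. A good rate function attains its infimum on each
non-empty closed set, so $\inf_{\mathcal C}I_\phi>0$. By \eqref{LDPup} we have
$\tilde\mu_n(\mathcal C)\to0$. Since $\tilde\varphi$ is bounded and
$\varepsilon$ is arbitrary, the theorem follows.\qed

\subsection{Some generalizations}
Acceptability entered only through $D_n<\infty$ and $D_n=o(n)$. Theorems~A and
B therefore hold, with the same proofs, for every Borel potential of finite
pressure with these two properties. This class contains the potentials on $X$
that have a Gibbs state in the sense of Bowen, for which $D_n$ is bounded. It
thus includes the full shift case of the periodic point theorem in
\cite{Tak19}.

The classical theory explains why (H) is not needed. For acceptable $\phi$, the
function $\phi(x)-\log a(x_1)$ is bounded and continuous. So $\tilde\mu_n$ is
an exponential tilt of the corresponding measure for a Bernoulli potential.
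One could then derive an LDP by Varadhan's lemma from the process-level theorem
for independent variables \cite{DV83,Geo93,RasSep15}, or from \cite{Tak19}.
Those theorems already contain the substance of the lower and upper bounds, and
the proof above uses none of them.

\begin{thebibliography}{99}

\bibitem{Bil99} P. Billingsley, {\it Convergence of probability measures},
2nd ed., Wiley, New York, 1999.

\bibitem{Bow75} R. Bowen, {\it Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Csi84} I. Csisz\'ar, Sanov property, generalized $I$-projection and a
conditional limit theorem, Ann. Probab. {\bf 12} (1984), 768--793.

\bibitem{CJPS19} N. Cuneo, V. Jak\v si\'c, C.-A. Pillet and A. Shirikyan, Large
deviations and fluctuation theorem for selectively decoupled measures on shift
spaces, Rev. Math. Phys. {\bf 31} (2019); arXiv:1712.09038.

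\bibitem{DemZei98} A. Dembo and O. Zeitouni, {\it Large deviations techniques
and applications}, 2nd ed., Springer, 1998.

\bibitem{DV76} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of
certain Markov process expectations for large time III, Comm. Pure Appl. Math.
{\bf 29} (1976), 389--461.

\bibitem{DV83} M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of
certain Markov process expectations for large time IV, Comm. Pure Appl. Math.
{\bf 36} (1983), 183--212.

\bibitem{Dow11} T. Downarowicz, {\it Entropy in dynamical systems}, Cambridge
University Press, 2011.

\bibitem{FolOre88} H. F\"ollmer and S. Orey, Large deviations for the empirical
field of a Gibbs measure, Ann. Probab. {\bf 16} (1988), 961--977.

\bibitem{Geo93} H.-O. Georgii, Large deviations and maximum entropy principle
for interacting random fields on $\mathbb Z^d$, Ann. Probab. {\bf 21} (1993),
1845--1875.

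\bibitem{IJV26} G. Iommi, T. Jordan and A. Velozo, Pressure at infinity and
large deviations, arXiv:2609.16220 (2026).

\bibitem{IRV26} G. Iommi, F. Riquelme and A. Velozo, Equidistribution and
thermodynamics at infinity, arXiv:2608.19457 (2026).

\bibitem{Kif90} Y. Kifer, Large deviations in dynamical systems and stochastic
processes, Trans. Amer. Math. Soc. {\bf 321} (1990), 505--524.

\bibitem{Kif94} Y. Kifer, Large deviations, averaging and periodic orbits of
dynamical systems, Comm. Math. Phys. {\bf 162} (1994), 33--46.

\bibitem{Lan73} O. E. Lanford, Entropy and equilibrium states in classical
statistical mechanics, Lecture Notes in Physics 20, Springer, 1973, 1--113.

\bibitem{MauUrb03} R. D. Mauldin and M. Urba\'nski, {\it Graph directed Markov
systems}, Cambridge Tracts in Math. 148, Cambridge University Press, 2003.

\bibitem{OrePel89} S. Orey and S. Pelikan, Deviations of trajectory averages
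and the defect in Pesin's formula for Anosov diffeomorphisms, Trans. Amer.
Math. Soc. {\bf 315} (1989), 741--753.

\bibitem{RasSep15} F. Rassoul-Agha and T. Sepp\"al\"ainen, {\it A course on
large deviations with an introduction to Gibbs measures}, Grad. Stud. Math.
162, Amer. Math. Soc., 2015.

\bibitem{Rue78} D. Ruelle, {\it Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{Sar99} O. Sarig, Thermodynamic formalism for countable Markov shifts,
Ergodic Theory Dynam. Systems {\bf 19} (1999), 1565--1593.

\bibitem{Tak84} Y. Takahashi, Entropy functional (free energy) for dynamical
systems and their random perturbations, in {\it Stochastic analysis
(Katata/Kyoto, 1982)}, North-Holland, 1984, 437--467.

\bibitem{Tak19} H. Takahasi, Large deviation principles for countable Markov
shifts, Trans. Amer. Math. Soc. {\bf 372} (2019), 7831--7855.

\bibitem{Tak20} H. Takahasi, Entropy-approachability for transitive Markov
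shifts over infinite alphabet, Proc. Amer. Math. Soc. {\bf 148} (2020),
3847--3857.

\bibitem{Tak23} H. Takahasi, Level-2 large deviation principle for countable
Markov shifts without Gibbs states, J. Stat. Phys. {\bf 190} (2023), 120;
arXiv:2301.02841.

\end{thebibliography}

\end{document}
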